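# Sharp Convergence Rates for Ranking on Bounded-Degree and Regular Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The competitiveness of Ranking tends to $1-1/e$ as $d\to\infty$, both on graphs of online degree at most $d$ and on $d$-regular graphs. Xu (2026) placed the excess over $1-1/e$ between $\Omega(d^{-2})$ and $O(d^{-1})$ on the first class, and between $\Omega(d^{-1})$ and $o(1)$ on the second. We determine both orders. The excess is $\Theta(d^{-2})$ under an online-degree bound and $\Theta(d^{-1/2})$ on regular graphs.

We also obtain sharper limits on the gain-sharing analysis of Devanur, Jain, and Kleinberg. Under an online-degree bound, its certifying capacity is $1-1/e+\Theta(d^{-2})$ and its certifying gap is $O(d^{-2})$. On regular graphs the gap is $\Theta(d^{-1/2})$, even when all measurable gain-sharing functions are allowed. That gap is positive for every $d\ge2$, which proves the regular-graph half of a conjecture of Xu.

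## 1 Introduction

Degree restrictions allow Ranking to exceed its worst-case ratio of $1-1/e$. This paper determines the order of the improvement and compares it with what the standard primal–dual analysis can prove.

**Online matching and Ranking.** An instance is a finite simple bipartite graph $G=(I,J,E)$ together with an arrival order on the online side $J$. The algorithm Ranking of Karp, Vazirani, and Vazirani [KVV90] draws independent uniform ranks $Y_i\in[0,1]$ for $i\in I$. Each arrival takes its free neighbor of least rank, if it has one. We write $\mathrm{Rank}(G)$ for the size of the resulting matching and set
$$r(G):=\frac{\mathbb E[\mathrm{Rank}(G)]}{\mathrm{OPT}(G)}.$$

**Degree-restricted matching.** With online degree at most $d$, the optimal fractional ratio is $1-(1-1/d)^d$ [BJN07, ACR17]. The optimal integral ratio for $d=2$ was found in [BCH25], and Ranking attains it [Xu26]. On $d$-regular graphs, ratios approaching one are achievable, but not by Ranking [CW18, FLWZ25]. The closest work to ours is that of Xu [Xu26], who proved that the ratio of Ranking tends to $1-1/e$ on both classes. We use the formulation of that paper.

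### 1.1 Certifying Capacity and Gaps

Let $\mathcal A$ be the set of Borel functions $f:[0,1]\to[0,1]$ with $f(1)=1$, and let $\mathcal F$ consist of its nondecreasing, right-continuous members. In the analysis of [DJK13], a matched offline vertex $i$ receives $f(Y_i)$ and its partner receives $1-f(Y_i)$. The *score* $\Phi_G(i,j;f)$ of an edge is the expected total received by its two endpoints.

Let $\gamma(d)$ be the infimum of $r(G)$ over instances of online degree at most $d$ with at least one edge. Let $\chi(f;d)$ be the infimum of the scores of their edges. For $\mathcal S\in\{\mathcal F,\mathcal A\}$, the *certifying capacity* and the *certifying gap* are
$$\Gamma_{\mathcal S}(d):=\sup_{f\in\mathcal S}\chi(f;d),\qquad \Delta_{\mathcal S}(d):=\gamma(d)-\Gamma_{\mathcal S}(d).$$
A tilde denotes the same quantity for $d$-regular instances.

The amounts received sum to $\mathrm{Rank}(G)$. Hence the edges of a maximum matching have average score at most $r(G)$, and all gaps are nonnegative. In a regular instance, the average score over all edges equals $r(G)$.

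## 2 Main Contributions

The table compares our bounds with those of [Xu26]. Asymptotic notation refers to $d\to\infty$ and hides only absolute constants.

| Quantity | [Xu26], for $\mathcal S=\mathcal F$ | This paper, for $\mathcal S\in\{\mathcal F,\mathcal A\}$ |
|---|---|---|
| $\gamma(d)-(1-1/e)$ | $\Omega(d^{-2})$ and $O(d^{-1})$ | $\Theta(d^{-2})$ |
| $\Gamma_{\mathcal S}(d)-(1-1/e)$ | $\Omega(d^{-2})$ and $O(d^{-2}\ln d)$ | $\Theta(d^{-2})$ |
| $\Delta_{\mathcal S}(d)$ | $O(d^{-1})$ | $O(d^{-2})$ |
| $\tilde\gamma(d)-(1-1/e)$ | $\Omega(d^{-1})$ and $o(1)$ | $\Theta(d^{-1/2})$ |
| $\tilde\Delta_{\mathcal S}(d)$ | $\Omega(d^{-1})$ and $o(1)$ | $\Theta(d^{-1/2})$, positive for all $d\ge2$ |

### 2.1 Bounded Online Degree

**Theorem 2.1 (Bounded online degree; Section 4).** *For every sufficiently large $d$, there is an instance $G$ with $n=\Theta(d^2)$ offline vertices and all degrees at most $d$ such that*
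$$\mathrm{OPT}(G)=n,\qquad \mathbb E[\mathrm{Rank}(G)]\le\Big(1-\frac1e\Big)n+O(1).$$
*Consequently, each of $\gamma(d)$, $\Gamma_{\mathcal A}(d)$, and $\Gamma_{\mathcal F}(d)$ equals $1-1/e+\Theta(d^{-2})$, and both certifying gaps are $O(d^{-2})$.*

**Relation to earlier bounds.** The new part is the upper bound. The matching lower bound is the inequality
$$\Gamma_{\mathcal F}(d)\ge1-\frac1e+\frac1{3e\,d(d+2)}\qquad(d\ge2)\tag{1}$$
from [Xu26, Section 2.1]. The fractional optimum exceeds $1-1/e$ by about $1/(2ed)$, so Ranking obtains only a $\Theta(1/d)$ share of that improvement. The classical triangular instance also has a constant additive surplus [Fei19], but its maximum degree is $n$, whereas ours is $O(\sqrt n)$.

### 2.2 Regular Graphs

**Theorem 2.2 (Large regular degree; Sections 5 and 6).** *For every $d\ge2$,*
$$\tilde\gamma(d)\ge1-\frac1e+\frac1{12\sqrt d}-\frac1{ed}.\tag{2}$$
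*As $d\to\infty$,*
$$\tilde\gamma(d)\le1-\frac1e+O(d^{-1/2}),\tag{3}$$
$$\tilde\Gamma_{\mathcal A}(d)=1-\frac1e+\Big(\frac1{2e}+o(1)\Big)\frac{(\ln d)^2}{d^2}.\tag{4}$$
*In particular, $\tilde\Delta_{\mathcal F}(d)$ and $\tilde\Delta_{\mathcal A}(d)$ are $\Theta(d^{-1/2})$.*

**Relation to earlier bounds.** The previous lower bound on $\tilde\gamma(d)$ was $1-(1-1/d)^d$, and the previous upper bound had no rate [Xu26, Section 2.2]. That paper proves (4) with $\mathcal F$ in place of $\mathcal A$, which supplies the lower bound in (4). Our upper bound shows that dropping monotonicity does not change the leading constant.

**Theorem 2.3 (A strict gap at every regular degree; Section 7).** *For every integer $d\ge2$, one has $\tilde\Gamma_{\mathcal A}(d)<\tilde\gamma(d)$.*

Xu proved $\tilde\Gamma_{\mathcal A}(2)=3/4<119/144=\tilde\gamma(2)$ and conjectured a strict gap for all $d\ge2$ on both instance classes. We do not settle the conjecture for bounded online degree.

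## 3 Main Challenges and Our Approach

### 3.1 Bounded Degree: Coupling Triangular Instances

On a triangular instance, the surplus over $(1-1/e)n$ comes from the influence of one offline vertex on the number of matched arrivals. We take $q=\Theta(d)$ triangles and join each pair by a shared offline vertex. Under Ranking, this vertex goes to the triangle with fewer matches, so the execution becomes a two-choice allocation process [ABKU99, PTW10].

Balancing then spreads the influence of a vertex over all $q$ triangles. To prove this, we show that adding $\Theta(q)$ vertices to one triangle raises its load by only $O(1)$. The load estimate uses the relation between quadratic and absolute-value potentials from balanced allocations [LSS22].

### 3.2 Regularity: Counting the Surplus from Both Sides

We start from the global surplus identity of [Xu26] and average it over all edges. If the neighbors of an offline vertex are matched at widely spread ranks, its own edges carry surplus. If those ranks leave large gaps, the edges at its partner carry surplus. The two effects balance at order $d^{-1/2}$.

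The hard instance has about $\sqrt d$ layers with complete diagonal blocks, a shape also used in [Xu26]. The new feature is that edge density decays as the $3/2$ power of the distance between layers.

### 3.3 Strictness: Replacing Later Arrivals

We lower the score of an edge by replacing the later neighbors of its offline endpoint with arrivals that have no history. A counting argument shows that this yields a definite improvement in every regular instance whose ratio is bounded away from one.

## 4 Proof of the Bounded-Degree Assertions in Theorem 2.1

We first recall standard facts used throughout the paper. We then define the instances, prove that their loads are balanced, and bound their surplus.

### 4.1 The Rank-Ordered Execution

Ranking produces the same matching if each offline vertex $i$ is processed at time $Y_i$ and takes its earliest free neighbor [KVV90]. Indeed, both procedures give the vertex of least rank its earliest neighbor, and induction applies to the remaining graph.

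Let $R_G(j)$ be the time at which $j$ is matched, with $R_G(j)=1$ if it is never matched. Define
$$\beta_G(i):=\max_{j\in N(i)}R_{G-i}(j).$$
This threshold is independent of $Y_i$. We ignore null events such as rank ties.

**Lemma 4.1 (Insertion; see [KVV90, DJK13]).** *Fix the ranks and an offline vertex $v$.*

1. *At any time, the online vertices matched in $G$ are those matched in $G-v$, together with at most one more. In particular, $R_G\le R_{G-v}$.*
2. *Adding one vertex on either side increases $\mathrm{Rank}$ by zero or one.*
3. *The vertex $v$ is matched exactly when $Y_v<\beta_G(v)$. Its partner $j$ then satisfies $R_{G-v}(j)>Y_v$.*

*Proof.* The two executions agree before time $Y_v$, which gives part 3. Afterwards, suppose their matched sets are $M$ and $M\cup\{j\}$. The next offline vertex acts identically in both unless it takes $j$ in the first. In either case the relation in part 1 persists. Part 2 follows from part 1 and the symmetry between the two sides noted above. ∎

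### 4.2 Coupled Triangular Instances

Let $q\ge8$ be a multiple of four, and put $k:=q/4-1$. Call $\mathbf m\in\mathbb Z^q$ *admissible* if $11q-k\le m_a\le11q$ for all $a$. The instance $G_{\mathbf m}$ has the following vertices.

- Online vertices $j_{a,b}$, for $a\in[q]$ and $b\in[12q]$, arrive in increasing order of $b$, with ties broken by $a$. Those with first index $a$ form *chain* $a$.
- For $a\in[q]$ and $b\in[m_a]$, a *private* offline vertex $i_{a,b}$ is adjacent to $j_{a,1},\dots,j_{a,b}$.
- For each pair $a<c$, a *shared* offline vertex is adjacent to all of chains $a$ and $c$.

All degrees are at most $24q$. Match $i_{a,b}$ to $j_{a,b}$, and match the shared vertex of $a<c$ to $j_{a,11q+c}$. This covers the offline side, so
$$\mathrm{OPT}(G_{\mathbf m})=n_{\mathbf m}:=\binom q2+\sum_am_a=\Theta(q^2).$$

In the rank-ordered execution, the matched vertices of chain $a$ always form an initial segment. Call its length the *load* $X_a(t)$. No chain fills, since fewer than $12q$ offline vertices are adjacent to it. Thus $i_{a,b}$ increments $X_a$ exactly when $X_a<b$, and a shared vertex increments a smaller one of its two loads.

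Let $X^{-v}(t)$ be the load vector in $G_{\mathbf m}-v$. By Lemma 4.1, $X(t)-X^{-v}(t)$ is zero or a standard basis vector. Let $\xi_v(t)$ be the increment that $v$ would make to $X^{-v}(t)$. Just before $v$ is processed, the load vector is $X^{-v}(Y_v)$, and the process $X^{-v}$ is independent of $Y_v$. Hence every function $\Psi$ satisfies
$$\mathbb E\,\Psi(X(t))-\Psi(0)=\int_0^t\sum_v\mathbb E\big[\Psi(X^{-v}(y)+\xi_v(y))-\Psi(X^{-v}(y))\big]\,dy.\tag{5}$$

Write $\lambda:=\sum_v\xi_v=\lambda^{\rm sh}+\lambda^{\rm pr}$, separating shared and private vertices. A bar over a vector denotes the average of its coordinates.

### 4.3 Balance of the Loads

**Lemma 4.2 (Bounded deviation).** *Let $z_a:=X_a-\bar X$. Uniformly over admissible $\mathbf m$ and $a\in[q]$,*
$$\int_0^1\mathbb E|z_a(t)|\,dt=O(1).$$

*Proof.* **The quadratic potential.** Put $\eta_{v,a}:=\xi_{v,a}-\bar\xi_v\in[-1,1]$. Deleting $v$ changes $z_a$ by at most one. For $\Psi=z_a^2$, the bracket in (5) is therefore at most $2z_a\eta_{v,a}+3|\eta_{v,a}|$. Its sum over $v$ is at most
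$$2z_a(\lambda_a-\bar\lambda)+3(\lambda_a+\bar\lambda).$$
Every coordinate of $\lambda$ is at most $12q$, and $\Psi\ge0=\Psi(0)$. Thus
$$\int_0^1\mathbb E\big[z_a(\bar\lambda-\lambda_a)\big]\,dt\le36q.\tag{6}$$

We use two pointwise facts. First, if $v$ is shared by $a$ and $c$, then $\xi_{v,a}=1$ implies $X^{-v}_a\le X^{-v}_c$. Hence
$$\xi_{v,a}=1\quad\Longrightarrow\quad z_a\le z_c+1.\tag{7}$$
Second, $i_{a,b}$ contributes to $\lambda^{\rm pr}_a$ if $b>X_a$, and only if $b\ge X_a$. So $\lambda^{\rm pr}_a$ lies between $(m_a-X_a)_+$ and $(m_a-X_a)_++1$, which gives
$$z_a\ge z_c\quad\Longrightarrow\quad\lambda^{\rm pr}_a-\lambda^{\rm pr}_c\le k+1=q/4.\tag{8}$$

**The sum over chains.** Let $V:=\sum_{a<c}|z_a-z_c|$. Since $\sum_az_a=0$, we have $V\ge\frac q2\|z\|_1$. By (7) and (8),
$$\sum_az_a\lambda^{\rm sh}_a\le\sum_{a<c}\big(\min\{z_a,z_c\}+1\big)\le-\frac V2+\frac{q^2}2,$$
$$\sum_az_a\lambda^{\rm pr}_a=\frac1q\sum_{a<c}(z_a-z_c)(\lambda^{\rm pr}_a-\lambda^{\rm pr}_c)\le\frac V4.$$
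Therefore $\sum_az_a(\bar\lambda-\lambda_a)\ge\frac q8\|z\|_1-\frac{q^2}2$. Summing (6) over $a$ yields
$$\int_0^1\mathbb E\|z(t)\|_1\,dt\le292q.\tag{9}$$

**A single chain.** For the vertex $v$ shared by $a$ and $c$,
$$z_a\big(\xi_{v,a}-\tfrac12\big)\le-\tfrac12|z_a|+|z_c|+1.$$
Indeed, the left side is $\pm|z_a|/2$. When it is positive, applying (7) to the chosen chain gives $|z_a|\le|z_c|+1$.

For the private vertices,
$$z_a(\lambda^{\rm pr}_a-\lambda^{\rm pr}_c)\le\tfrac q4|z_a|+11q|z_c|.$$
This is immediate if $|z_a|\le|z_c|$. Otherwise $z_a-z_c$ has the sign of $z_a$, and (8) applies.

Sum the first inequality over $c\ne a$ and average the second over all $c$. Since $\bar\lambda^{\rm sh}=(q-1)/2$, we obtain
$$z_a(\bar\lambda-\lambda_a)\ge\frac q8|z_a|-12\|z\|_1-q.$$
Together with (6) and (9), this proves the lemma. ∎

### 4.4 The Surplus as an Influence

We now display $\mathbf m$ as a superscript. Note that $G_{\mathbf m-e_a}=G_{\mathbf m}-i_{a,m_a}$.

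**Lemma 4.3 (Surplus bound).** *For admissible $\mathbf m$,*
$$\mathbb E[\mathrm{Rank}(G_{\mathbf m})]\le\Big(1-\frac1e\Big)n_{\mathbf m}+\sum_a\int_0^1\mathbb E\big[X_a^{\mathbf m}(t)-X_a^{\mathbf m-e_a}(t)\big]dt+O(1).$$

*Proof.* Let $v=i_{a,b}$. The event $X^{-v}_a(t)<b$ says that $j_{a,b}$ is not matched by time $t$ in $G_{\mathbf m}-v$. It depends only on the arrivals up to $j_{a,b}$. Among those arrivals, $i_{a,b}$ and $i_{a,m_a}$ have the same neighbors. This is the usual symmetry of triangular instances; see, for example, [MMMP26].

Exchanging the two vertices shows that the event has probability $\Pr[X_a^{\mathbf m-e_a}(t)<b]$. Summing over $b\le m_a$ gives
$$\mathbb E\,\lambda_a^{\rm pr}(t)=\mathbb E\big(m_a-X_a^{\mathbf m-e_a}(t)\big)_+.$$
By (5), the function $N(t):=\mathbb E\sum_aX_a^{\mathbf m}(t)$ therefore satisfies
$$N'=n_{\mathbf m}-N+\sum_a\mathbb E\big[X_a^{\mathbf m}-X_a^{\mathbf m-e_a}\big]+\sum_a\mathbb E\big(X_a^{\mathbf m-e_a}-m_a\big)_+.\tag{10}$$

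To bound the last sum, note that $m_a\ge10q$. By Hoeffding's inequality, both of the following hold with probability $1-e^{-\Omega(q)}$.

- At least $3q$ vertices $i_{a,b}$ with $b>3q$ have rank at most $1/2$.
- At least $q$ vertices $i_{a,b}$ with $b\le3q$ have rank above $1/2$.

The first event forces $X_a^{\mathbf m}(1/2)\ge3q$, so the vertices in the second stay unmatched. Then $X_a^{\mathbf m}(1)\le(m_a-q)+(q-1)<m_a$. Since always $X_a^{\mathbf m-e_a}(t)\le X_a^{\mathbf m}(1)\le m_a+q$, the last sum in (10) is at most $q^2e^{-\Omega(q)}=O(1)$.

Both sums in (10) are nonnegative. Integrating with the factor $e^{t-1}\le1$ proves the lemma. ∎

*Proof of Theorem 2.1.* Choose $m_1,\dots,m_q$ independently and uniformly from $\{11q-k+1,\dots,11q\}$. Fix $a$ and condition on the other coordinates. Let $\mathbf m^+$ and $\mathbf m^-$ be the admissible vectors obtained by setting $m_a=11q$ and $m_a=11q-k$.

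The average over $m_a$ of the $a$th integral in Lemma 4.3 telescopes to
$$\frac1k\int_0^1\mathbb E\big[X_a^{\mathbf m^+}-X_a^{\mathbf m^-}\big]dt\le\frac1k\int_0^1\Big(\mathbb E|z_a^{\mathbf m^+}|+\mathbb E|z_a^{\mathbf m^-}|+\frac kq\Big)dt=O(1/k).$$
Here we used Lemma 4.2 and the fact that $k$ insertions raise $\bar X$ by at most $k/q$. The sum over $a$ is $O(q/k)=O(1)$. Some $\mathbf m$ therefore satisfies
$$\mathbb E[\mathrm{Rank}(G_{\mathbf m})]\le(1-1/e)n_{\mathbf m}+O(1).$$
Taking $q=4\lfloor d/96\rfloor$ gives the required instance. The other assertions follow from (1) and $\Gamma_{\mathcal F}(d)\le\Gamma_{\mathcal A}(d)\le\gamma(d)$. ∎

## 5 Proof of the Competitiveness Assertions in Theorem 2.2

Subsection 5.1 proves (2). Subsections 5.2 and 5.3 analyze a random layered instance, and Subsection 5.4 makes it exactly regular to prove (3).

### 5.1 A Two-Sided Lower Bound

Let $G$ be $d$-regular with $n$ vertices per side. For $f(y)=e^{y-1}$, Lemma 4.1 shows that the score of $(i,j)$ is
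$$\mathbb E\big[e^{\beta_G(i)-1}-e^{-1}\big]+\mathbb E\big[1-e^{R_G(j)-1}\big].$$
Every edge has $\beta_G(i)\ge R_G(j)$. Averaging over the edges gives
$$r(G)\ge1-\frac1e+\frac Se,\qquad S:=\frac1{nd}\sum_{(i,j)\in E}\mathbb E[\beta_G(i)-R_G(j)]\ge0.\tag{11}$$

For an offline vertex $v$, let $t_1\le\dots\le t_d=\beta_G(v)$ be the values $R_{G-v}(j)$ for $j\in N(v)$. Put $t_0:=0$ and $g_{v,l}:=t_l-t_{l-1}$.

**Counting at offline vertices.** Since $R_G\le R_{G-v}$,
$$\sum_{j\in N(v)}\big(\beta_G(v)-R_G(j)\big)\ge\sum_l(t_d-t_l)=\sum_l(l-1)g_{v,l}.$$
Hence
$$S\ge\frac1n\sum_v\mathbb E\sum_l\frac{l-1}d\,g_{v,l}.\tag{12}$$

**Counting at online vertices.** Define
$$L_v:=\sum_{i\ne v}\big(\beta_{G-v}(i)-\beta_G(i)\big).$$
Every term is nonnegative. The expected threshold of a vertex is its matching probability, so Lemma 4.1 gives
$$\mathbb EL_v=\mathbb E[\mathrm{Rank}(G-v)]-\mathbb E[\mathrm{Rank}(G)]+\mathbb E\beta_G(v)\le\mathbb E\beta_G(v).$$

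Suppose $v$ is matched to $j$, so that $R_G(j)=Y_v$. We have $\beta_G(v)\ge R_{G-v}(j)$. Every other $i\in N(j)$ has $\beta_{G-v}(i)\ge R_{G-v}(j)$. Thus
$$\sum_{i\in N(j)}\big(\beta_G(i)-R_G(j)\big)\ge d\big(R_{G-v}(j)-Y_v\big)-L_v.$$
If $Y_v\in(t_{l-1},t_l)$, then $v$ is matched and its partner satisfies $R_{G-v}(j)\ge t_l$. Integrate over $Y_v$ and sum over $v$. Distinct vertices have distinct partners, so
$$S\ge\frac1n\sum_v\mathbb E\sum_l\Big(\frac{g_{v,l}^2}2-\frac{g_{v,l}}d\Big).\tag{13}$$

**Combining the counts.** Put $\theta:=d^{-1/2}$. For $g\ge0$,
$$\frac{g^2}2+\frac{lg}d\ge\theta g-\frac12\Big(\theta-\frac ld\Big)_+^2,\qquad\text{and}\qquad\sum_{l\ge1}\frac12\Big(\theta-\frac ld\Big)_+^2\le\frac{d\theta^3}6.$$
Moreover, $\frac1n\sum_v\mathbb E\sum_lg_{v,l}=r(G)\in[1-1/e,1]$. Adding (12) and (13) gives
$$2S\ge\frac{5/6-1/e}{\sqrt d}-\frac2d.$$
Since $(5/6-1/e)/(2e)>1/12$, inequality (2) follows from (11). ∎

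### 5.2 A Random Layered Instance

For large $d$, put $m:=4\lfloor\sqrt d/4\rfloor$ and $k_x:=(m/x)^{3/2}$ for $1\le x<m$. Then
$$k_x\ge1,\qquad K:=\sum_xk_x\le3m^{3/2},\qquad\sum_xxk_x\le2m^2.\tag{14}$$
Set $D:=d-\lceil K\rceil-m$ and $n:=mD$. Thus $D\sim d$.

The random instance $H$ has online layers $J_1,\dots,J_m$ of size $D$, arriving in this order. Its offline layers $I_1,\dots,I_m$ have independent Poisson sizes of mean $D$. Join $I_\ell$ completely to $J_\ell$. For $x\ge1$, include each edge between $I_{\ell+x}$ and $J_\ell$ independently with probability $k_x/D$.

We average over both the graph and the ranks. In the rank-ordered execution, the vertices of each offline layer then appear as a Poisson process of rate $D$, with independent neighborhoods. Extend these processes to all $t\ge0$.

Let $A(t)$ be the number of matches by time $t$. Let $W_\ell(t)$ be the number of free vertices in $J_1\cup\dots\cup J_\ell$. Define the almost surely finite stopping times
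$$\sigma_\ell:=\min\{t:A(t)=\ell D\}\ \le\ T_\ell:=\min\{t:W_\ell(t)=0\}.$$

**Lemma 5.1 (Clearing time).** *Uniformly over $\ell\le3m/4$, one has $\mathbb E[T_\ell-\sigma_\ell]=O(1/m)$.*

*Proof.* **The vertices left at time $\sigma_\ell$.** Say that a vertex of $I_h$, with $h>\ell$, *misses* if it has no free neighbor in the first $\ell$ layers when it is processed. At time $\sigma_\ell$, the value of $W_\ell$ equals the number of matches in later layers. It is therefore at most the number of misses so far.

While $W_\ell=w$, each such vertex misses with conditional probability at most $(1-1/D)^w\le e^{-w/D}$. A vertex that does not miss decreases $W_\ell$. So the expected number of misses while $W_\ell=w$ is at most $1/(e^{w/D}-1)$.

If $W_\ell(\sigma_\ell)>D$, then all misses up to time $\sigma_\ell$ occurred at values $w>D$. Consequently,
$$\mathbb E\,W_\ell(\sigma_\ell)\le D+D\int_1^\infty\frac{du}{e^u-1}\le2D.\tag{15}$$

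**The clearing rate.** Suppose $J_s$ has $w_s$ free vertices, and let $w:=\sum_{s\le\ell}w_s>0$. Set $k_x:=0$ for $x\le0$. A vertex of $I_h$ decreases $W_\ell$ with probability at least
$$1-\exp\Big(-\sum_{s\le\ell}\frac{k_{h-s}w_s}D\Big)\ge\sum_{s\le\ell}\frac{w_s}w\big(1-e^{-k_{h-s}w/D}\big),$$
by concavity. Sum over $h$ and use $\ell\le3m/4$. It follows that $W_\ell$ decreases at rate at least
$$\mu(w):=\frac D2\sum_{x=1}^{m/4}\min\Big\{1,\frac{k_xw}D\Big\}.$$
There are three ranges.

- If $w\ge D$, then $\mu(w)=Dm/8$.
- If $Dm^{-3/2}\le w<D$, the terms equal to one give $\mu(w)\ge\frac{Dm}8(w/D)^{2/3}$.
- If $w<Dm^{-3/2}$, the term $x=1$ gives $\mu(w)\ge m^{3/2}w/2$.

The expected time spent at value $w$ is at most $1/\mu(w)$. By the strong Markov property and (15),
$$\mathbb E[T_\ell-\sigma_\ell]\le\frac{16}m+\sum_{w=1}^D\Big(\frac8{Dm}\Big(\frac Dw\Big)^{2/3}+\frac2{m^{3/2}w}\Big)\le\frac{40}m+\frac{2(1+\ln D)}{m^{3/2}}.$$
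This is $O(1/m)$. ∎

### 5.3 The Matching Size

**Lemma 5.2.** *One has $\mathbb E\,A(1)\le(1-1/e)n+O(d)$.*

*Proof.* Let $\Lambda(t)\le n$ be the jump rate of $A$. Put $\tau:=\min\{1,\sigma_{3m/4}\}$ and
$$B(t):=\#\{\ell\le3m/4:\sigma_\ell\le t<T_\ell\}.$$
A vertex of $I_\ell$ can be matched only while $W_\ell>0$. At most $m-A(t)/D+1$ indices $\ell\in[m]$ satisfy $\ell D>A(t)$. For $t<\tau$, every other index with $W_\ell(t)>0$ is counted by $B(t)$. Hence
$$A(t)+\Lambda(t)\le n+D+DB(t)\qquad(t<\tau).$$

The compensated integral $M:=\int_0^\tau e^t\,(dA(t)-\Lambda(t)\,dt)$ satisfies $\mathbb EM^2\le e^2n$. Integration by parts gives
$$e^\tau A(\tau)=\int_0^\tau e^t\big(A(t)+\Lambda(t)\big)\,dt+M.$$
Therefore
$$A(\tau)\le\Big(1-\frac1e\Big)n+Z,\qquad Z:=D+D\int_0^\infty B(t)\,dt+|M|.$$
Lemma 5.1 gives $\mathbb E\int_0^\infty B(t)\,dt=O(1)$, so $\mathbb EZ=O(D+\sqrt n)=O(d)$.

If $\tau=1$, the last display bounds $A(1)$. Otherwise $A(\tau)=3n/4$, which forces $Z>n/10$ and hence $A(1)\le n\le(1-1/e)n+4Z$. Taking expectations completes the proof. ∎

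### 5.4 Passing to an Exactly Regular Instance

**Lemma 5.3 (Degree completion; Appendix A).** *Suppose an instance has $n$ vertices per side, maximum degree at most $d$, and $nd-F$ edges. Then it is an induced subinstance of a $d$-regular instance with $n+\lceil F/d\rceil+d$ vertices per side.*

Define $H_0$ like $H$, but with exactly $D$ vertices in each offline layer. Couple the two graphs by adding or deleting offline vertices. By Lemma 4.1, the expected matching size increases by at most
$$\sum_\ell\mathbb E(D-|I_\ell|)_+\le m\sqrt D\le d.$$
By (14), the expected number of edges of $H_0$ is
$$n(D+K)-D\sum_xxk_x\ge nd-O(d^2).$$
Put $F:=nd-|E(H_0)|$. Lemma 5.2 now shows that
$$Q:=\mathbb E[\mathrm{Rank}(H_0)\mid H_0]+2F/d$$
has mean at most $(1-1/e)n+O(d)$.

Each degree in $H_0$ is $D$ plus a sum of independent Bernoulli variables with total mean at most $K$. By Bernstein's inequality, some degree exceeds $d$ with probability at most
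$$2n\exp\Big(-\frac{m^2}{2K+m}\Big)=e^{-\Omega(d^{1/4})}.$$
Since $|Q|$ is bounded by a polynomial in $d$, conditioning on the complementary event changes its mean by $o(1)$. Some realization therefore has maximum degree at most $d$ and $Q\le(1-1/e)n+O(d)$.

Apply Lemma 5.3 to this realization. It adds at most $2F/d+2d+2$ vertices. By Lemma 4.1, the resulting regular instance has expected matching size at most $(1-1/e)n+O(d)$. Its optimum is at least $n=\Theta(d^{3/2})$, which proves (3). ∎

## 6 Proof of the Certifying Assertion in Theorem 2.2

Write $s(y):=1-(1-y)^{d-1}$. This is the probability that a free vertex of rank $y$ survives an arrival whose other $d-1$ neighbors are new. We need a version of the edge regularization in [Xu26] that does not require $f$ to be monotone.

**Lemma 6.1 (Regularizing an edge; Appendix A).** *Let $d\ge2$, and let $(i,j)$ be an edge of an instance $G$ with all degrees at most $d$. Put $p_i(y):=\Pr[\beta_G(i)<y]$. For every $f\in\mathcal A$,*
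$$\tilde\chi(f;d)\le\Phi_G(i,j;f)+\int_0^1f(y)\,p_i(y)\big(1-s(y)^{d-\deg i}\big)\,dy.$$

Set $b(y):=\min\{1,de^{-(d-1)y}\}$ and $y_0:=(\ln d)/(d-1)$. Then
$$1-s^d\le b,\qquad\int_0^1b(y)\,dy\le\frac{1+\ln d}{d-1},\qquad\int_{y_0}^1y\,b(y)\,dy\le\frac{1+\ln d}{(d-1)^2}.$$
For the upper bound in (4), it suffices to consider $f\in\mathcal A$ with $\tilde\chi(f;d)\ge1-1/e$.

**Averaging over a hard instance.** Take $G$ from Theorem 2.1 and a matching $M^\star$ covering its $n$ offline vertices. If $\beta_G(i)<y$, then the partner of $i$ in $M^\star$ is matched by time $y$. The expected number of matches by that time is at most $ny$, so $\sum_ip_i(y)\le ny$. Averaging Lemma 6.1 over $M^\star$ gives
$$\tilde\chi(f;d)\le1-\frac1e+\int_0^{y_0}yf(y)\,dy+O\Big(\frac{\ln d}{d^2}\Big).\tag{16}$$

**Controlling $f$ near zero.** Fix $\varepsilon\in(0,1)$ and put $L:=\lceil(1+\varepsilon)\ln d\rceil$. Consider the complete graph with $d$ offline and $k\le L$ online vertices. Each offline vertex is matched with probability $k/d$. The rank taken by the last arrival has density
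$$\rho_k(y)=d\binom{d-1}{k-1}y^{k-1}(1-y)^{d-k}.$$
Lemma 6.1, applied to an edge at that arrival, gives
$$1-\frac1e\le\frac kd+1-\int_0^1f\rho_k+\int_0^1b.$$
Thus $\int_0^1f\rho_k\le1/e+O((\ln d)/d)$ for all $k\le L$. Also,
$$\sum_{k=1}^L\frac{k-1}{d(d-1)}\rho_k(y)=y\Pr[\mathrm{Bin}(d-2,y)\le L-2].$$
By Chebyshev's inequality, this probability is $1-o(1)$ uniformly for $y\le y_0$. Therefore
$$\int_0^{y_0}yf(y)\,dy\le\Big(\frac1{2e}+o(1)\Big)\frac{L^2}{d^2},$$
uniformly in $f$. Substitute this into (16), let $d\to\infty$, and then let $\varepsilon\to0$. This proves the upper bound in (4).

The lower bound follows from the same expansion for $\tilde\Gamma_{\mathcal F}(d)$ in [Xu26]. The gap assertions follow from (2)–(4) and that expansion. ∎

## 7 Proof of the Strict-Gap Assertion in Theorem 2.3

The case $d=2$ is due to [Xu26], so fix $d\ge3$. Let $G$ be $d$-regular with $n$ vertices per side.

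For an offline vertex $i$, list its neighbors in arrival order as $j_1,\dots,j_d$. In the execution by arrival order, let $p_{i,k}(y)$ be the probability that $i$ is free after $j_k$, given $Y_i=y$. Put $p_{i,0}:=1$ and
$$\bar p:=\frac1n\sum_ip_{i,d},\qquad h_i:=s^{d-1}p_{i,1}-p_{i,d}.$$
Thus $\int_0^1\bar p=1-r(G)$.

### 7.1 The Effect of Replacing Later Arrivals

**Lemma 7.1.** *For $0<y<1$, one has $\bar p(y)\le s(y)$ and*
$$\frac1n\sum_ih_i(y)\ge\omega(y)\,\bar p(y)^2,\qquad\omega(y):=\frac{y^{2d+2}(1-y)^d}{16d}.$$

*Proof.* **One arrival.** We use the exposure argument of [Xu26]. Fix $Y_i=y$. Condition on the identities and ranks of the partners chosen before $j_{k+1}$, and suppose that $i$ is still free.

For a free vertex $u\ne i$, let $\ell_u$ be the largest rank chosen by an earlier neighbor of $u$, or zero if there is none. The conditioning imposes only the separate constraints $Y_u>\ell_u$ on these vertices. Their ranks are therefore independent and uniform on the intervals $[\ell_u,1]$. For a matched vertex $u$, set $\ell_u:=1$. Then $j_{k+1}$ takes $i$ with probability
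$$\prod_{u\in N(j_{k+1})\setminus\{i\}}\frac{1-y}{1-\min\{\ell_u,y\}}\ \ge\ (1-y)^{d-1}.\tag{17}$$
Hence $p_{i,k+1}\le sp_{i,k}$. In particular, $\bar p\le s$ and $h_i\ge0$.

Call an offline vertex *fresh* at its first neighbor. If every $u$ in (17) is fresh at $j_{k+1}$, then $p_{i,k+1}=sp_{i,k}$.

Suppose instead that $k\ge1$ and some such $u$ is not fresh. Put $\eta:=p_{i,k}/(2d)$, so that $\eta\le s/(2d)\le y$. The value $\ell_u$ is at least the least rank in the neighborhood of the first neighbor of $u$. Thus $\Pr[\ell_u<\eta\mid Y_i=y]\le d\eta=p_{i,k}/2$. When $\ell_u\ge\eta$, the product in (17) is at least $(1+\eta)(1-y)^{d-1}$. It follows that
$$sp_{i,k}-p_{i,k+1}\ge\frac{(1-y)^{d-1}p_{i,k}^2}{4d}.\tag{18}$$

**Crowded vertices.** Call $i$ *crowded* if this second case occurs for some $k\in[d-1]$. Let $C$ be the set of crowded vertices. For $i\in C$, the least such $k$ satisfies $p_{i,k}=s^{k-1}p_{i,1}$. Using (18) and $s\ge y$, we obtain
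$$h_i\ge s^{d-k-1}(sp_{i,k}-p_{i,k+1})\ge\frac{y^{2d}(1-y)^d}{4d}\,p_{i,1}^2.\tag{19}$$

**The remaining vertices.** Let $U:=I\setminus C$. For $i\in U$, the other $d-1$ neighbors of its second neighbor are all fresh there. Call them the *children* of $i$.

A child determines $i$, which is the only nonfresh vertex at the child's first neighbor. There are therefore at least $2|U|$ children, and at least $|U|$ of them are crowded. Each child $u$ has $p_{u,1}\ge y$, because it survives its first neighbor whenever a fixed sibling has smaller rank. Hence $y|U|\le\sum_{i\in C}p_{i,1}$, and
$$n\bar p\le|U|+\sum_{i\in C}p_{i,1}\le\frac2y\sum_{i\in C}p_{i,1}.$$
Sum (19) over $C$ and apply the Cauchy–Schwarz inequality. ∎

### 7.2 Excluding Tightness

Truncate $G$ after the first neighbor $j_1$ of $i$. This lowers the score of $(i,j_1)$ by $\int_0^1f\,(p_{i,1}-p_{i,d})$. Lemma 6.1, applied to the truncated instance, then gives
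$$\tilde\chi(f;d)\le\Phi_G(i,j_1;f)-\int_0^1fh_i.$$
Every other edge of $G$ has score at least $\tilde\chi(f;d)$. Averaging over all $nd$ edges and using Lemma 7.1 yields
$$\tilde\chi(f;d)\le r(G)-\frac1d\int_0^1f\,\omega\,\bar p^{\,2}.\tag{20}$$

Next consider one offline vertex with $d$ arrivals adjacent only to it. Lemma 6.1, applied at the second arrival, gives
$$\tilde\chi(f;d)\le\int_0^1f.\tag{21}$$

Suppose that $\tilde\Gamma_{\mathcal A}(d)=\tilde\gamma(d)$. Choose $f_\nu\in\mathcal A$ and regular instances $G_\nu$ such that $\tilde\chi(f_\nu;d)$ and $r(G_\nu)$ both tend to $\tilde\gamma(d)$. In what follows, $d$ is fixed and $\nu\to\infty$.

By (20), $\int f_\nu\omega\bar p_\nu^2\to0$. Since $\omega$ is continuous and positive on $(0,1)$, and $f_\nu,\bar p_\nu\in[0,1]$, this implies $\int f_\nu\bar p_\nu\to0$. Using $\bar p_\nu\le s$, we get
$$1-\tilde\gamma(d)=\int_0^1(1-f_\nu)\bar p_\nu+o(1)\le\int_0^1(1-f_\nu)-\int_0^1(1-f_\nu(y))(1-y)^{d-1}\,dy+o(1).$$
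By (21), $\int(1-f_\nu)\le1-\tilde\gamma(d)+o(1)$. The last integral in the display must therefore tend to zero. This forces $\int(1-f_\nu)\to0$, and the display then gives $\tilde\gamma(d)=1$.

That contradicts the bound $\tilde\gamma(d)\le1-\frac{d-1}{2d-1}(1-1/d)^d$ of [FLWZ25, Theorem 3.1]. ∎

## 8 Conclusion and Future Directions

Ranking exceeds $1-1/e$ by $\Theta(d^{-2})$ under an online-degree bound and by $\Theta(d^{-1/2})$ under regularity. Gain sharing certifies the correct order in the first setting and a polynomially smaller one in the second.

**Leading constants.** We determine the orders of both improvements but not their constants. We also do not show that the rescaled improvements converge.

**The gap under an online-degree bound.** We prove no positive lower bound on $\Delta_{\mathcal F}(d)$ or $\Delta_{\mathcal A}(d)$ for $d\ge3$. By Theorem 2.1, such a bound can have order at most $d^{-2}$.

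## Appendix A. Auxiliary Proofs for the Regular Constructions

The cyclic completion and the padding trees below are adapted from [Xu26].

*Proof of Lemma 5.3.* Add $N:=\lceil F/d\rceil+d$ vertices to each side, indexed by $\mathbb Z_N$. On each old side, list the $F$ missing edge slots, keeping the slots of each vertex consecutive. Assign them cyclically to the new vertices on the opposite side. Since $N\ge d$, no edge is repeated.

The two new vertices with index $a$ now need the same number $c_a\in[0,d]$ of further edges. With $c:=\min_ac_a$, every $c_a$ is $c$ or $c+1$. Join the new offline vertex $a$ to the new online vertices $a+1,\dots,a+c$, and also to $a$ if $c_a=c+1$. These neighbors are distinct because $c_a\le N$, and all degrees become $d$. ∎

*Proof of Lemma 6.1.* **The degree of $i$.** Append $d-\deg i$ arrivals, each adjacent to $i$ and to $d-1$ new offline vertices. The amount received by $j$ is unchanged. Given $Y_i=y$, the probability that $i$ remains unmatched falls from $p_i(y)$ to $p_i(y)s(y)^{d-\deg i}$. The score of $(i,j)$ is now the right side of the claimed inequality.

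**The online degrees.** Arrange new offline vertices in a complete $(d-1)$-ary tree of depth $L$. For each internal vertex, create an arrival adjacent to it and its children, with deeper arrivals coming first. An internal vertex survives its own arrival only if a free child has smaller rank. The root therefore survives only if ranks decrease along some root-to-leaf path. This has probability at most $(d-1)^L/(L+1)!$.

Fill each missing online slot with the root of a separate such tree, and let all tree arrivals come first. Every online degree is now $d$, and every tree vertex has degree at most two. If no root survives, the rest of the execution is unchanged. The change in the score thus tends to zero as $L\to\infty$.

**The other offline degrees.** Take $d$ disjoint copies of the instance. For each offline vertex of degree $d-c$, append $c$ arrivals adjacent to its $d$ copies. The result is $d$-regular. None of these final arrivals is adjacent to a copy of $i$, so the score of $(i,j)$ in the first copy is unchanged. Letting $L\to\infty$ proves the lemma. ∎
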